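\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{The Price of Imbalance:\\
Optimal Spectral Sparsifiers for the Nonlinear Directed Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph has cut balance at most $\beta$ if the weights crossing any cut in
its two directions differ by a factor of at most $\beta$. Cen, Cheng,
Panigrahi, and Sun asked how few reweighted arcs of such a digraph suffice to
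preserve the energy
\[
   Q_G^+(x)=\sum_{(u,v)\in E}w_{uv}(x_u-x_v)_+^2
\]
within a factor of $1\pm\eps$ for all $x\in\R^V$. Yoshida recently found the
answer for unweighted Eulerian digraphs and constant error, up to
polylogarithmic factors: it is $\widetilde\Theta(n^{3/2})$.

We answer the question up to a universal constant factor in all parameters.
For digraphs with $n$ vertices, at most $m$ arcs, cut balance at most $\beta$,
and weights in $[1,W]$, and for every $0<\eps\le1/2$, the worst-case size is
\[
   \Theta\left(\min\left\{m,\frac{n^{3/2}\beta^{3/4}W^{1/4}}{\eps}\right\}\right).
\]
The sparsifier preserves all weighted indegrees and outdegrees and can be
found in randomized polynomial time. In particular, the answer for unweighted
Eulerian digraphs is $\Theta(\min\{m,n^{3/2}/\eps\})$, with no logarithmic
factor, whereas weighted Eulerian digraphs may need $\Omega(n^2)$ arcs.

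Finally, we prove a corresponding lower bound on the number of bits in any
data structure that approximates $Q_G^+$.
\end{abstract}

\tableofcontents

\section{Introduction}

Cut balance controls how well the cuts of a digraph can be sparsified. Let
$G=(V,E,w)$ be a digraph with positive weights, no loops, and at most one arc
for each ordered pair of vertices. Following Ene, Miller, Pachocki, and
Sidford~\cite{EMPS}, we say that $G$ has \emph{cut balance} at most $\beta$ if
\[
   w(\delta^+(S))\le\beta\,w(\delta^-(S))\qquad\forall S\subseteq V,
\]
where $\delta^+(S)$ and $\delta^-(S)$ are the sets of outgoing and incoming
arcs of $S$. The case $\beta=1$ consists of the Eulerian digraphs. For
arbitrary weights, $\widetilde O(\beta n/\eps^2)$ reweighted arcs suffice to
approximate all directed cuts~\cite{IT,CCPS}.

Cen, Cheng, Panigrahi, and Sun~\cite[Section~7]{CCPS} asked for a spectral
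version of this theorem. The quantity to be preserved is the energy of the
nonlinear directed Laplacian~\cite{Yos16},
\[
   Q_G^+(x):=\sum_{(u,v)\in E}w_{uv}(x_u-x_v)_+^2,
   \qquad (t)_+:=\max\{t,0\},
\]
whose value at the indicator of $S$ is $w(\delta^+(S))$. We call a subgraph
$H$ with new nonnegative weights a \emph{$(1\pm\eps)$-spectral sparsifier} if
$|Q_H^+(x)-Q_G^+(x)|\le\eps Q_G^+(x)$ for every potential $x\in\R^V$.

Yoshida~\cite[Theorem~1.1]{Yos26} showed that the spectral problem is harder
than the cut problem. For unweighted Eulerian digraphs with at most $m$ arcs
and fixed $\eps$, the worst-case size is
$\widetilde\Theta(\min\{m,n^{3/2}\})$. His upper bound for general error is
$\widetilde O(n^{3/2}/\eps+n/\eps^2)$, while his lower-bound argument,
optimized over its parameters, gives order $n^{3/2}/\sqrt\eps$. Thus both the
logarithmic factors and the dependence on $\eps$ remained undetermined. He
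also noted that his results do not characterize weighted or $\beta$-balanced
digraphs, which are the setting of the original question.

We close all of these gaps.

\subsection{Our results}

This subsection gives the optimal size, its main special cases, and a lower
bound for general data structures.

Let $\mathcal G(n,m,\beta,W)$ be the class of digraphs with $n$ vertices, at
most $m$ arcs, cut balance at most $\beta$, and weights in $[1,W]$. As
in~\cite{Yos26}, vertices may be isolated. Since weights can be rescaled, $W$
is simply a bound on the ratio of the largest weight to the smallest. A
reweighting is \emph{degree-preserving} if it changes no weighted indegree or
outdegree. All constants hidden by $O$, $\Omega$, and $\Theta$ are universal.

\paragraph{Balanced digraphs: matching bounds in every parameter.}
The main theorem imposes no relation among $n$, $\beta$, $W$, and $\eps$.

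\begin{theorem}[Optimal sparsifier size for balanced digraphs]
\label{thm:main}
Let $n\ge2$ and $2\le m\le n(n-1)$ be integers, let $\beta,W\ge1$, and let
$0<\eps\le1/2$. Put
\[
   M:=\min\left\{m,\frac{n^{3/2}\beta^{3/4}W^{1/4}}{\eps}\right\}.
\]
\begin{enumerate}
\item[(i)] Every $G\in\mathcal G(n,m,\beta,W)$ has a degree-preserving
$(1\pm\eps)$-spectral sparsifier with $O(M)$ arcs. For rational input, a
randomized polynomial-time algorithm finds one with probability at least
$1-n^{-4}$.
\item[(ii)] For some $G\in\mathcal G(n,m,\beta,W)$, every
$(1\pm\eps)$-spectral sparsifier, degree-preserving or not, has $\Omega(M)$
arcs.
\end{enumerate}
\end{theorem}

\paragraph{Eulerian digraphs and the quadratic thresholds.}
Substituting $(\beta,W)=(1,1)$, $(1,n^2)$, and $(n^{2/3},1)$ gives the
following. The first statement is the sharp form
of~\cite[Theorem~1.1]{Yos26}.

\begin{corollary}[Three special cases]
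\label{cor:cases}
For $0<\eps\le1/2$, the worst-case size of a $(1\pm\eps)$-spectral sparsifier
is
\begin{enumerate}
\item[(a)] $\Theta(\min\{m,n^{3/2}/\eps\})$ for unweighted Eulerian digraphs,
and the sparsifier can be taken to be Eulerian;
\item[(b)] $\Theta(n^2)$ for Eulerian digraphs with weights in $[1,n^2]$;
\item[(c)] $\Theta(n^2)$ for unweighted digraphs with cut balance at most
$n^{2/3}$.
\end{enumerate}
\end{corollary}

For constant error, the digraphs in (b) have cut sparsifiers with
$\widetilde O(n)$ arcs. Hence weights widen the separation between cuts and
potentials from roughly $\sqrt n$ to roughly $n$, the largest possible factor.

\paragraph{Data structures.}
A \emph{$(1\pm\eps)$-sketch of length $B$} for a class of digraphs encodes
each member $G$ by $B$ bits, from which a fixed decoder returns a number in
$[(1-\eps)Q_G^+(x),(1+\eps)Q_G^+(x)]$ for every $x$.

\begin{theorem}[Lower bound for sketches]
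\label{thm:sketch}
There is a universal $n_0$ such that, for $n\ge n_0$, $\beta,W\ge1$, and
$0<\eps\le1/16$, every $(1\pm\eps)$-sketch for $\mathcal G(n,n(n-1),\beta,W)$
has length $\Omega(\min\{n^2,n^{3/2}\beta^{3/4}W^{1/4}/\eps\})$.
\end{theorem}

\subsection{Technical overview}

This subsection explains where the exponents come from and how the
logarithmic factors are avoided. Throughout the paper we write
\[
   \Lambda:=n\beta^{3/2}W^{1/2},
\]
so that the target average degree is $\sqrt\Lambda/\eps$.

\subsubsection{Lower bound: narrow return layers}

Join a sequence of layers of size $b$ by complete bipartite digraphs with
unit weights. To achieve cut balance $\beta$, we must return weight
$b^2/\beta$ from the last layer to the first. With arcs of weight $W$, this
can be done through layers of size only $b/\sqrt{\beta W}$, so there is room
for $k\asymp n\sqrt{\beta W}/b$ of them. A potential that falls linearly along
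the return layers spends energy $\Gamma\asymp b^2/(\beta k)\asymp b^3/\Lambda$
there. At this fixed cost, it can measure the weight between any two subsets
of consecutive wide layers.

If most arcs between two wide layers are omitted, some rectangle with at most
$s\asymp\eps^{-2}$ rows has error $\Omega(b\sqrt s)$. The permitted error is
$O(\eps(\Gamma+sb))$, and this is too small when $b\ll\sqrt\Lambda/\eps$.

\subsubsection{Upper bound: short cycles or small blocks}

Let $K_A(x)$ be the undirected energy of an arc set $A$. If
$K_A\le\mu Q_G^+$, one expects to sparsify $A$ to average degree $\mu/\eps^2$,
and the general row-sampling theorem of~\cite{MO} achieves this up to
polylogarithmic factors. We do not remove those factors from that theorem.
Instead, we show that the arcs on which a logarithm could be lost are exactly
the arcs for which $\mu$ is smaller than necessary.

For each $s>0$, we remove short cycles from a circulation comparable to $w$.
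The removed arcs satisfy $\mu=O(\Lambda/s)$, and the remaining arcs have
cutwidth at most $s^2$. Suppose for simplicity that $G$ is unweighted, and
let $b\asymp\sqrt\Lambda/\eps$. The arcs that remain at $s=b$ number $O(nb)$,
so we keep them. Now consider the arcs that remain at $s=2^lb$ but not at
$s=2^{l-1}b$. They have two properties:
\[
   \mu=O(2^{-l}\Lambda/b),
   \qquad
   \text{almost all of them lie inside blocks of }2^{O(l)}b\text{ vertices}.
\]
We prove a sampling theorem for digraphs on $N$ vertices whose loss, at
target degree $\rho$, is polylogarithmic in $N/\rho$ rather than in $N$. On
these blocks the loss is $l^{O(1)}$, which the gain $2^{-l}$ makes summable.

The sampling theorem repeatedly shifts weight around cycles of length four or
six in a bipartite expander. To analyze one round, we write $(x_u-x_v)_+^2$
as an integral over a threshold $t$ of a function of $x_u$ times a function
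of $x_v$. Both functions are determined by the vertices with $|x_i|\ge|t|$,
so a union bound controls each integrand. Exact preservation of degrees makes
the large thresholds contribute a convergent integral. Only
$O(\log(2N/\rho))$ dyadic ranges of thresholds then matter.

\subsection{Relation to previous work}

This subsection identifies the earlier ideas on which the proofs rely.

The closest work is Yoshida's~\cite{Yos26}. From it we take the removal of
short directed cycles, the energy inequality on a cycle, and the use of a
linear potential on a cyclic blow-up. Our integral formula is a continuous
variant of the area decomposition that he uses for tournaments. His upper
bound for Eulerian digraphs combines the girth bound of~\cite{HMSSY} with
the row sampling of Munteanu and Omlor~\cite{MO}; we use neither result. His
theorem on tournaments is independent of cut balance, and we do not revisit it.

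The description of cut balance by circulations appears in~\cite{EMPS}. The
bound on feedback arc sets that we need is due to Fox, Keevash, and
Sudakov~\cite{FKS}. Alternating signs on short even cycles were used for
degree-preserving sparsification by Chu et al.~\cite{Chu}, and decomposition
into expanders was used for sparsification by Spielman and Teng~\cite{ST}.
Discarding a constant fraction of the terms per round, with geometrically
growing errors, is also standard; see~\cite{Tal,RR}. Testing many vertices at
once to obtain the right dependence on $\eps$ goes back to Andoni et
al.~\cite{ACK}, and Cheng et al.~\cite{CLL} used this idea for their
$\Omega(\beta n/\eps^2)$-bit lower bound for balanced cut sketches.

A separate line of work, begun in~\cite{Cohen}, approximates the nonsymmetric
Laplacian matrix of an Eulerian digraph. Sparsifiers of optimal size in that
sense were recently obtained in~\cite{PSZZ}. Those guarantees do not imply
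preservation of $Q_G^+$, as Corollary~\ref{cor:cases}(b) shows.

\subsection{Organization}

Section~\ref{sec:structure} proves the tradeoff between undirected energy and
cutwidth, and Section~\ref{sec:sampling} proves the sampling theorem.
Section~\ref{sec:upper} combines them to obtain Theorem~\ref{thm:main}(i).
Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(ii) and
Theorem~\ref{thm:sketch}.

\section{Directed Energy, Short Cycles, and Cutwidth}
\label{sec:structure}

This section divides the arcs of a balanced digraph into a part whose
undirected energy is controlled by $Q_G^+$ and a part of small cutwidth.

\subsection{Notation and two elementary facts}

For a nonnegative vector $c$ indexed by arcs, define
\[
   Q_c^+(x):=\sum_{(u,v)}c_{uv}(x_u-x_v)_+^2,
   \qquad
   K_c(x):=\sum_{(u,v)}c_{uv}(x_u-x_v)^2.
\]
When the subscript is an arc set or a subgraph, we use the original weights
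$w$ on its arcs. Inequalities between energies are meant for all $x$. The
letter $C$ denotes a universal constant whose value may vary between
occurrences, and $\log$ is the natural logarithm.

A \emph{circulation} is a nonnegative arc vector with equal inflow and outflow
at every vertex. By Hoffman's circulation theorem (see also~\cite{EMPS}), $G$
has cut balance at most $\beta$ if and only if it has a circulation $f$ with
\begin{equation}
   w_e\le f_e\le\beta w_e\qquad\forall e\in E.
   \label{eq:circulation}
\end{equation}

An arc set has \emph{cutwidth} at most $\kappa$ if the vertices can be ordered
so that at most $\kappa$ of its arcs cross each prefix, counting both
directions. For \emph{weighted cutwidth}, we bound their total weight instead.

\begin{lemma}[Blocks from small cutwidth]
\label{lem:blocks}
Let $A$ be an arc set on $n$ vertices with cutwidth at most $s^2$, where
$s>0$. For every integer $N\ge1$, the vertices can be partitioned into
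$\lceil n/N\rceil$ blocks of size at most $N$ so that at most $ns^2/N$ arcs of
$A$ join different blocks. Moreover, $|A|\le2ns$.
\end{lemma}

\begin{proof}
Cut the order after every $N$th vertex. There are at most $n/N$ boundaries,
and each is crossed by at most $s^2$ arcs. For $N=\lceil s\rceil$, at most
$ns$ arcs join different blocks, and at most $n(N-1)\le ns$ lie inside blocks.
\end{proof}

\begin{lemma}[Energy of short cycles {\cite[Lemma~3.2]{Yos26}}]
\label{lem:cycle}
If $c$ is a nonnegative combination of indicators of directed cycles of
length at most $k$, then $K_c\le kQ_c^+$.
\end{lemma}

\begin{proof}
It suffices to consider one cycle. The differences $d_i$ along it sum to
zero, so at most $k-1$ of them are positive. Therefore
$\sum_i(-d_i)_+^2\le(\sum_i(d_i)_+)^2\le(k-1)\sum_i(d_i)_+^2$.
\end{proof}

\subsection{Ordering a digraph without short cycles}

Up to its constant, the next lemma is a case of the theorem of Fox, Keevash,
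and Sudakov~\cite{FKS}. We give a ball-growing proof because the algorithm
needs the order itself.

\begin{lemma}[Few backward arcs]
\label{lem:fas}
Let $r\ge1$ be an integer. If an $n$-vertex digraph has no directed cycle of
length at most $2r$, then its vertices can be ordered so that at most
$32n^2/r^2$ arcs point backward.
\end{lemma}

\begin{proof}
For $n\ge2$, we find a nontrivial partition $(S,\bar S)$ crossed in one of its
two directions by at most $64|S||\bar S|/r^2$ arcs. We make that direction
backward and recurse on both sides. Each pair of vertices is separated once,
so at most $64\binom n2/r^2$ arcs end up backward.

Fix a vertex $v$. Its out-ball and in-ball of radius $r$ share only $v$.
After reversing all arcs if necessary, the out-ball therefore misses at least
$(n-1)/2\ge n/4$ vertices. Let $a_i$ be the number of vertices at distance $i$
from $v$, and put $n_i:=a_0+\dots+a_i$ and $\lambda:=16n/r^2$. At most
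$a_ia_{i+1}$ arcs leave the out-ball of radius $i$. If
$a_ia_{i+1}\le\lambda n_i$ for some $0\le i<r$, we take this ball as $S$.

Otherwise $n_1>\lambda$, and for $2\le i<r$,
\[
   n_{i+1}-n_{i-1}=a_i+a_{i+1}\ge2\sqrt{\lambda n_{i-1}}
   \ge\sqrt{\lambda n_{i-1}}+\lambda/4.
\]
Thus $\sqrt{n_{i+1}}\ge\sqrt{n_{i-1}}+\sqrt\lambda/2$. Applying this
$\lfloor(r-1)/2\rfloor$ times gives
$\sqrt{n_r}\ge(r+2)\sqrt\lambda/4>\sqrt n$, which is impossible.
\end{proof}

\subsection{The tradeoff between energy and cutwidth}

We now apply Lemmas~\ref{lem:cycle} and~\ref{lem:fas} to the circulation in
\eqref{eq:circulation}.

\begin{theorem}[Energy--cutwidth decomposition]
\label{thm:decomposition}
Let $G\in\mathcal G(n,m,\beta,W)$. For every $s>0$, there is a set
$F(s)\subseteq E$ such that
\[
   K_{F(s)}\le\frac{52\Lambda}{s}\,Q_G^+
\]
and $E\setminus F(s)$ has weighted cutwidth at most $s^2$. If
$s>n\sqrt{\beta W}$, then $F(s)=\varnothing$.
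\end{theorem}

\begin{proof}
If $s>n\sqrt{\beta W}$, the total weight of $G$ is below $s^2$, so the empty
set works. Otherwise put
\[
   r:=\left\lceil12n\sqrt{\beta W}/s\right\rceil\le13n\sqrt{\beta W}/s.
\]
Start with $g=f$, where $f$ satisfies \eqref{eq:circulation}. While $\supp g$
contains a directed cycle of length at most $2r$, subtract the smallest value
of $g$ on that cycle from all its arcs. Each step shrinks the support. For
the final circulation $g$, define $F(s):=\{e:g_e\le w_e/2\}$.

On $F(s)$ we have $w_e\le2(f_e-g_e)$. Lemma~\ref{lem:cycle} gives
\[
   K_{F(s)}\le2K_{f-g}\le4rQ_{f-g}^+\le4r\beta Q_G^+
   \le\frac{52\Lambda}{s}Q_G^+.
\]
Order the vertices by applying Lemma~\ref{lem:fas} to $\supp g$. Since
$g_e\le\beta W$, the backward arcs have total $g$-value at most
$32\beta Wn^2/r^2$. A circulation crosses each prefix equally in the two
directions, and $w_e<2g_e$ outside $F(s)$. Hence the arcs outside $F(s)$ that
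cross a prefix have weight at most $128\beta Wn^2/r^2\le s^2$.
\end{proof}

\section{Degree-Preserving Sampling of Dense Digraphs}
\label{sec:sampling}

This section proves a sampling theorem whose loss depends only on the ratio
between the number of vertices and the target degree. It assumes nothing
about cut balance.

\begin{theorem}[Sampling with density-dependent loss]
\label{thm:sampling}
Let $A$ be a digraph with at most $N$ vertices and weights in $[a,2a]$ for
some $a>0$. Let $N^{1/3}\le\rho\le N$ and $0<\delta\le1$, and put
$\ell:=\log_2(2N/\rho)$. Then $A$ has a degree-preserving reweighting $c\ge0$
with $|\supp c|\le CN\rho\ell$ and
\[
   |Q_c^+-Q_A^+|\le\delta Q_A^++\frac{C\ell^5}{\delta\rho}K_A.
\]
\end{theorem}

We analyze one random round in Section~\ref{sec:round}, iterate it in
Section~\ref{sec:iterate}, and prove the theorem in
Section~\ref{sec:expanders}.

Call a digraph $P$ an \emph{$(N,d)$-piece}, where $d\ge1$, if it has $N\ge2$
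vertices partitioned into $U$ and $U'$, every arc goes from $U$ to $U'$, every
vertex meets at least $d$ arcs, and all weights lie in $[1,2]$. For a
potential on its vertices, write $\Var(x):=\min_{a\in\R}\|x-a\one\|_2^2$.

\subsection{One round of alternating signs}
\label{sec:round}

This subsection bounds the effect of one random shift of weight, uniformly
over all potentials.

Let $P$ be an $(N,d)$-piece, let $c\ge0$ be a vector of current weights on its
arcs, and let $\omega\ge1$. Fix a family of edge-disjoint cycles of length
four or six in the underlying undirected graph, on which $0<c_e\le\omega$. On
each cycle $D$, choose alternating signs $\chi_e\in\{-1,+1\}$ so that some arc
of smallest current weight has sign $+1$. With independent uniform signs
$\sigma_D$, define
\begin{equation}
   z_e:=\sigma_D\chi_e\min_{e'\in D}c_{e'}\qquad(e\in D),
   \label{eq:shift}
\end{equation}
and put $z_e:=0$ for all other pairs of vertices. The magnitudes $|z_e|$ are
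deterministic and at most $\min\{c_e,\omega\}$, so $c+z\ge0$. The entries of
$z$ sum to zero at each vertex. If $\sigma_D=-1$, some arc of $D$ receives
weight zero.

Put $h(k):=k\log(eN/k)$ for $0<k\le N$ and $h(0):=0$. This function is
increasing, and $k\le h(k)\le N$.

\begin{lemma}[Bilinear estimate]
\label{lem:bilinear}
With probability at least $1-N^{-20}$, the following statement holds, as does
the statement with $U$ and $U'$ exchanged. For every integer $1\le k\le N$,
every $\alpha\in\R^U$ with $|\supp\alpha|\le k$, and every $T\subseteq U'$ with
$\min\{|T|,|U'\setminus T|\}\le k$,
\begin{equation}
   \left|\sum_{u\in U}\sum_{v\in T}\alpha_uz_{uv}\right|
   \le24\sqrt{h(k)}
   \left(\sum_{u\in U}\sum_{v\in T}\alpha_u^2z_{uv}^2\right)^{1/2}.
   \label{eq:bilinear}
\end{equation}
\end{lemma}

\begin{proof}
For every arc vector $y$, the inequality $\cosh t\le e^{t^2/2}$ and
Cauchy--Schwarz on each cycle give
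$\E\exp\langle y,z\rangle\le\exp(3\sum_ey_e^2z_e^2)$. Fix $k$, $T$, and
$S\subseteq U$ with $|S|\le k$. For $u\in S$, put
\[
   \xi_u:=\Bigl(\sum_{v\in T}z_{uv}\Bigr)\Big/
          \Bigl(\sum_{v\in T}z_{uv}^2\Bigr)^{1/2},
\]
with $0/0:=0$. The denominators are deterministic, so
$\E\exp\langle y,\xi\rangle\le\exp(3\|y\|_2^2)$ for all $y\in\R^S$. For an
independent standard Gaussian vector $g\in\R^S$, it follows that
\[
   \E e^{\|\xi\|_2^2/24}
   =\E e^{\langle g,\xi\rangle/\sqrt{12}}
   \le\E e^{\|g\|_2^2/4}=2^{|S|/2}\le e^{h(k)}.
\]
By Markov's inequality, $\|\xi\|_2>24\sqrt{h(k)}$ with probability at most
$e^{-23h(k)}$.

An $N$-element set has at most $e^{h(k)}$ subsets of size at most $k$. Thus
there are at most $4e^{2h(k)}$ choices of $(S,T)$, counting both orders of the
sides. Since $h(k)\ge\log(eN)$, the total failure probability is at most
$4N(eN)^{-21}\le N^{-20}$. Outside this event, Cauchy--Schwarz with
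$S=\supp\alpha$ gives \eqref{eq:bilinear}.
\end{proof}

\begin{lemma}[Error of one round]
\label{lem:round}
Put $L:=\log(2eN\omega/d)$. On the event of Lemma~\ref{lem:bilinear}, every
potential $x$ satisfies
\[
   |Q_{c+z}^+(x)-Q_c^+(x)|
   \le CL^{3/2}\sqrt{\omega\Var(x)\bigl(Q_c^+(x)+Q_P^+(x)\bigr)}.
\]
\end{lemma}

\begin{proof}
The claim is trivial for constant $x$. Otherwise translate and scale $x$ so
that $\Var(x)=\|x\|_2^2=1$.

\paragraph{An integral of products.}
For real $a,b$, the triangle $\{(t,t'):b<t<t'<a\}$ has area $(a-b)_+^2/2$. Its
part with $t+t'>0$ is $\{b<t,\ |t|<t'<a\}$. The reflection
$(t,t')\mapsto(-t',-t)$ maps its part with $t+t'<0$ to the corresponding
region for the pair $(-b,-a)$. Hence
\begin{equation}
   (a-b)_+^2
   =2\int_\R(a-|t|)_+\one\{b<t\}\,dt
    +2\int_\R(-b-|t|)_+\one\{-a<t\}\,dt.
   \label{eq:integral}
\end{equation}
Substitute $a=x_u$ and $b=x_v$, multiply by $z_{uv}$, and sum over the arcs.
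Reversing all arcs and negating $x$ exchanges the two integrals and preserves
all energies. It therefore suffices to bound $\int_\R|I(t)|\,dt$, where
\[
   I(t):=\sum_{u\in U}\sum_{v\in T_t}\alpha_u^tz_{uv},
   \qquad
   \alpha_u^t:=(x_u-|t|)_+,
   \qquad
   T_t:=\{v\in U':x_v<t\}.
\]
For $t\ne0$, let $k(t)$ be the number of vertices with $|x_i|\ge|t|$. Then
$k(t)\le\min\{N,t^{-2}\}$ and $|\supp\alpha^t|\le k(t)$. Also
$|T_t|\le k(t)$ if $t<0$, and $|U'\setminus T_t|\le k(t)$ if $t>0$. If
$k(t)=0$, then $I(t)=0$; otherwise \eqref{eq:bilinear} applies with $k=k(t)$.
We will use
\begin{equation}
   h(k(t))\le t^{-2}\log(eNt^2)\qquad(|t|\ge N^{-1/2}).
   \label{eq:entropy}
\end{equation}
Put $\theta:=\sqrt{2\omega/d}$. Then $\theta\ge N^{-1/2}$ and
$L=\log(eN\theta^2)\ge1$.

\paragraph{Small thresholds.}
For $v\in T_t$ we have $\alpha_u^t\le(x_u-x_v)_+$. Since
$z_e^2\le\omega c_e$, inequality \eqref{eq:bilinear} gives
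$|I(t)|\le24\sqrt{\omega Q_c^+(x)h(k(t))}$. Use $h\le N$ for
$|t|\le N^{-1/2}$, and use \eqref{eq:entropy} for $N^{-1/2}\le|t|\le\theta$.
This yields
\[
   \int_{|t|\le\theta}|I(t)|\,dt
   \le48\sqrt{\omega Q_c^+(x)}\left(1+\sqrt L\log(\theta\sqrt N)\right)
   \le CL^{3/2}\sqrt{\omega Q_c^+(x)}.
\]

\paragraph{Large thresholds.}
Suppose $|t|\ge\theta$. Then $k(t)\le d/2$, so each $u\in U$ has at least $d/2$
outneighbors $v$ in $P$ with $x_v<|t|$. Each of these arcs contributes at
least $(\alpha_u^t)^2$ to $Q_P^+(x)$. Consequently,
\[
   \|\alpha^t\|_2^2\le2Q_P^+(x)/d.
\]
Because $z$ sums to zero at every $u$, replacing $T_t$ by $U'\setminus T_t$
changes only the sign of $I(t)$. Apply \eqref{eq:bilinear} to whichever of
these sets has at most $k(t)$ elements. The double sum on its right side is
at most $\omega^2k(t)\|\alpha^t\|_2^2\le\omega\theta^2t^{-2}Q_P^+(x)$. By
\eqref{eq:entropy},
\[
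   |I(t)|\le24\sqrt{\omega Q_P^+(x)}\;\theta t^{-2}\sqrt{\log(eNt^2)}.
\]
The substitution $|t|=\theta y$ now gives
\[
   \int_{|t|\ge\theta}|I(t)|\,dt
   \le48\sqrt{\omega Q_P^+(x)}\int_1^\infty\frac{\sqrt{L+2\log y}}{y^2}\,dy
   \le C\sqrt{L\omega Q_P^+(x)}.
\]
Adding the two ranges proves the lemma.
\end{proof}

\subsection{Sparsifying one piece}
\label{sec:iterate}

We repeat the shift \eqref{eq:shift} until the support is small. The error
bounds grow geometrically, so the last round determines their sum.

\begin{lemma}[Sparsification of a piece]
\label{lem:piece}
Let $P$ be an $(N,d)$-piece with $m$ arcs, and let $0<p,\delta\le1$. A
randomized procedure finds, with probability at least $1-N^{-18}$, a
degree-preserving reweighting $c\ge0$ with $|\supp c|\le pm+8N^{4/3}$ and
\[
   |Q_c^+(x)-Q_P^+(x)|
   \le\delta Q_P^+(x)+\frac{C\log^3(8eN/(pd))}{\delta p}\Var(x)
   \qquad\forall x.
\]
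\end{lemma}

\begin{proof}
An undirected graph with $N$ vertices and more than $2N^{4/3}$ edges has a
cycle of length at most six. Indeed, it has a subgraph of minimum degree
greater than $2N^{1/3}\ge N^{1/3}+1$. In that subgraph, more than $N$
nonbacktracking walks of length three start at any vertex, and two of them
have the same endpoint.

Begin with $c_0=w$. Suppose that $c_i$ has support size $m_i>pm+8N^{4/3}$, and
put $\omega_i:=4m/m_i\in[4,4/p]$. The total weight is unchanged by each round
and is at most $2m$. Hence at least $m_i/2$ arcs have current weight in
$(0,\omega_i]$. Extract edge-disjoint cycles of length four or six from these
arcs until at most $2N^{4/3}\le m_i/4$ remain. This produces at least $m_i/24$
cycles.

Sample $z$ as in \eqref{eq:shift}. Negate it if necessary so that
$\sigma_D=-1$ on at least half of the cycles; this does not affect
\eqref{eq:bilinear}. Set $c_{i+1}:=c_i+z$. Then $m_{i+1}\le(47/48)m_i$, so
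$\sum_i\sqrt{\omega_i}\le C/\sqrt p$. There are at most $m\le N^2$ rounds, so
Lemma~\ref{lem:round} applies to all of them with probability at least
$1-N^{-18}$.

Fix $x$, and put $Q:=Q_P^+(x)$ and $\Delta:=\max_i|Q_{c_i}^+(x)-Q|$. Summing
the errors of the rounds gives
\[
   \Delta\le\sqrt{Y(2Q+\Delta)}\le\frac\delta4(2Q+\Delta)+\frac Y\delta,
   \qquad
   Y:=\frac{C\log^3(8eN/(pd))}{p}\Var(x).
\]
Since $\delta\le1$, we conclude that $\Delta\le\delta Q+2Y/\delta$.
\end{proof}

\subsection{Decomposition into expanders}
\label{sec:expanders}

To replace $\Var(x)$ by undirected energy, we take the pieces to be
expanders. The usual recursion has depth $O(\log(2N/d))$ here, because a part
of minimum degree $d$ cannot have volume below $d^2$.

We use Cheeger's inequality in the following form~\cite{Chung}. Let
$\lambda_2$ be the second smallest eigenvalue of the normalized Laplacian of a
graph without isolated vertices, and let the volume of a set be the sum of its
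degrees. Then some nonempty set $S$ has at most half of the total volume and
at most $\sqrt{2\lambda_2}\operatorname{vol}(S)$ boundary edges.

\begin{lemma}[Dense expander decomposition]
\label{lem:expanders}
Consider a simple undirected graph with at most $N$ vertices and $m\ge8N$
edges, and put $d:=m/(8N)$. It has vertex-disjoint subgraphs $P$ that together
contain at least $m/2$ edges, each of which has minimum degree at least $d$
and satisfies
\[
   \sum_{uv\in E(P)}(x_u-x_v)^2\ge\frac{d}{512\log_2^2(2N/d)}\Var(x)
   \qquad\forall x\in\R^{V(P)}.
\]
\end{lemma}

\begin{proof}
Put $\phi:=1/(16\log_2(2N/d))$, and start with the whole graph as one part.
Delete any vertex whose degree within its part is below $d$. When there is no
such vertex and some part has $\lambda_2<\phi^2/2$, split that part along a
Cheeger cut and discard the cut edges. Repeat until neither step applies.
Each final part satisfies
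\[
   \sum_{uv\in E(P)}(x_u-x_v)^2
   \ge\lambda_2\min_a\sum_u\deg_P(u)(x_u-a)^2
   \ge\frac{\phi^2d}{2}\Var(x).
\]

Vertex deletions remove at most $Nd=m/8$ edges. Pay for a split by charging
$\phi$ to each edge end on the side of smaller volume. Every charge at least
halves the volume of the part containing that end. Volumes start at most
$N^2$, and a part being split has volume at least $d^2$. Thus an end is
charged at most $1+2\log_2(N/d)\le2\log_2(2N/d)$ times. The splits remove at
most $2m\phi\cdot2\log_2(2N/d)=m/4$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Scale the weights so that $a=1$. Replace each vertex by a tail copy and a head
copy, and give both copies its potential. Each arc now joins the tail copy of
its tail to the head copy of its head. The underlying graph is simple and
bipartite, with at most $2N$ vertices, and all energies are unchanged.
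Preserving its weighted degrees means preserving the weighted indegrees and
outdegrees of $A$.

While the number $m$ of unassigned arcs is at least $16N\rho$, apply
Lemma~\ref{lem:expanders} to them, with $2N$ in place of $N$. This gives
vertex-disjoint pieces $P$ of minimum degree at least $d=m/(16N)\ge\rho$.
Apply Lemma~\ref{lem:piece} to each piece with $p=\rho/d$. Each stage assigns
at least half of the unassigned arcs, so there are at most $\ell$ stages.
Keep the last fewer than $16N\rho$ arcs unchanged.

Since $\rho\ge N^{1/3}$, the number of arcs retained in one stage is at most
\[
   pm+8\sum_P|V(P)|^{4/3}\le16N\rho+8(2N)^{4/3}\le CN\rho.
\]
On each piece, $\Var(x)\le C\ell^2K_P(x)/d$ and
$\log(8e|V(P)|/(pd))\le C\ell$. Its error is therefore at most
$\delta Q_P^++C\ell^5K_P/(\delta\rho)$. The pieces are arc-disjoint, so
summing these bounds proves the theorem.
\end{proof}

\section{The Upper Bound for Balanced Digraphs}
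\label{sec:upper}

This section classifies each arc by its weight and by the first scale at
which Theorem~\ref{thm:decomposition} places it in the part of small cutwidth.
After applying Theorem~\ref{thm:sampling}, both the sizes and the errors of
the classes are summable.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $b:=C_0\sqrt\Lambda/\eps$, where the universal constant $C_0\ge2$ is chosen
below. If $|E|\le nb$, return $G$. Otherwise $b<n$, and it suffices to find a
sparsifier with $O(nb)$ arcs.

\paragraph{The classes.}
For integers $0\le j\le\log_2W$ and $l\ge0$, put
\[
   s_{j,l}:=2^{l-j/8}b,
   \qquad
   \rho_{j,l}:=2^{-(j+l)/8}b.
\]
Assign an arc $e$ with $2^j\le w_e<2^{j+1}$ to $A_{j,l}$, where $l\ge0$ is
the least integer such that $e\notin F(2^{j/2}s_{j,l})$. Such an integer
exists because $F(s)$ is empty for large $s$. The set $A_{j,l}$ has weighted
cutwidth at most $2^js_{j,l}^2$, and hence cutwidth at most $s_{j,l}^2$.

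We keep each $A_{j,0}$ unchanged. By Lemma~\ref{lem:blocks}, these sets contain
at most $\sum_j2^{1-j/8}nb=O(nb)$ arcs.

Now fix a nonempty class $A=A_{j,l}$ with $l\ge1$, and write $s=s_{j,l}$ and
$\rho=\rho_{j,l}$. Since $A\subseteq F(2^{j/2}s_{j,l-1})$,
Theorem~\ref{thm:decomposition} gives
\begin{equation}
   K_A\le\frac{104\Lambda}{b}\,2^{-3j/8-l}\,Q_G^+.
   \label{eq:class-energy}
\end{equation}
This set $F(2^{j/2}s_{j,l-1})$ is nonempty, so
$2^{3j/8+l-1}b\le n\sqrt{\beta W}$. Using
$b\ge2\sqrt n\,\beta^{3/4}W^{1/4}$ and $2^j\le W$, we obtain
\begin{equation}
   2^{j+l}\le\sqrt n\,W^{7/8},
   \qquad
   \rho\ge n^{1/2-1/16}W^{1/4-7/64}\ge n^{1/3}.
   \label{eq:rho-large}
\end{equation}

\paragraph{Sampling one class.}
Apply Lemma~\ref{lem:blocks} to $A$ with $N:=\min\{n,\lceil s^2/\rho\rceil\}$.
There are at most $2n/N$ blocks. At most $n\rho$ arcs join different blocks
(none if $N=n$), and we keep them unchanged.

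We have $\rho\le s$ and $\rho\le b<n$, so $N^{1/3}\le\rho\le N$ by
\eqref{eq:rho-large}. Also $N/\rho\le2(s/\rho)^2=2^{1+9l/4}$, and hence
$\log_2(2N/\rho)\le5l$. Apply Theorem~\ref{thm:sampling} inside each block
with $\delta=\eps/2$. The resulting degree-preserving reweighting $c$ of $A$
has at most
\begin{equation}
   Cn\rho l=Cnb\,l\,2^{-(j+l)/8}
   \label{eq:class-size}
\end{equation}
arcs. By \eqref{eq:class-energy}, its error satisfies
\begin{equation}
   |Q_c^+-Q_A^+|
   \le\frac\eps2Q_A^++\frac{Cl^5}{\eps\rho}K_A
   \le\frac\eps2Q_A^+
      +\frac{C\Lambda}{\eps b^2}\,l^5\,2^{-j/4-7l/8}\,Q_G^+.
   \label{eq:class-error}
\end{equation}

\paragraph{Summing the classes.}
Let $H$ be the union of all the reweighted classes. Summing
\eqref{eq:class-size} over $j$ and $l$ shows that $H$ has $O(nb)$ arcs.
Summing \eqref{eq:class-error} gives
\[
   |Q_H^+-Q_G^+|\le\left(\frac\eps2+\frac{C\eps}{C_0^2}\right)Q_G^+
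   \le\eps Q_G^+
\]
when $C_0$ is sufficiently large.

\paragraph{The algorithm.}
The circulation in \eqref{eq:circulation} comes from a maximum-flow
computation. Breadth-first search finds the short cycles and the orders of
Lemma~\ref{lem:fas}, and the Cheeger cuts are sweep cuts of an eigenvector.
Approximating the eigenvalues and the real thresholds within constant factors
affects only the constants. Since $b<n$ implies $W\le n^2$, there are
$O(\log^2n)$ classes by \eqref{eq:rho-large}. Weights are changed only by
additions and subtractions and stay bounded by the total weight, so their bit
lengths remain polynomial.

Randomness is used only in Lemma~\ref{lem:piece}. There are at most $n^2$
pieces, and each has at least $n^{1/3}$ vertices by \eqref{eq:rho-large}. The
total failure probability is at most $n^2\cdot n^{-6}=n^{-4}$.
\end{proof}

\section{Lower Bounds from Blow-Ups with Two Layer Sizes}
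\label{sec:lower}

This section constructs the hard digraph, shows that its potentials detect
any large change to a complete bipartite block, and deduces both lower bounds.

\subsection{The digraph and its witness potentials}

Let $n,m,\beta,W,\eps,M$ be as in Theorem~\ref{thm:main}. Put
$\gamma:=10^{-5}$ and $b:=\lfloor\gamma M/n\rfloor$, and assume for now that
$b\ge1$. Then
\begin{equation}
   \frac{\gamma M}{2n}\le b\le\gamma n,
   \qquad
   b\le\frac{\gamma\sqrt\Lambda}{\eps},
   \qquad
   nb\le m.
   \label{eq:b}
\end{equation}
Define
\[
   r:=\left\lceil\frac b{\sqrt{\beta W}}\right\rceil\le b,
   \qquad
   q:=\left\lfloor\frac n{2b}\right\rfloor-1\ge\frac n{4b},
   \qquad
   k:=\left\lfloor\frac n{2r}\right\rfloor-1\ge\frac n{4r}.
\]
Take \emph{wide layers} $V_0,\dots,V_q$ of size $b$ and \emph{narrow layers}
$Z_0,\dots,Z_k$ of size $r$, arranged cyclically in this order. Include every
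arc from each layer to the next, and add isolated vertices to bring the total
to $n$. For an arc $e$ from a layer of size $a$ to a layer of size $a'$, set
\[
   f_e:=\frac{b^2}{aa'}\in[1,\beta W],
   \qquad
   w_e:=\max\{1,f_e/\beta\}\in[1,W].
\]
Call this digraph $G_\star$. A vertex in a layer of size $a$ has inflow and
outflow $b^2/a$, so $f$ is a circulation, and it satisfies
\eqref{eq:circulation}. There are at most $nb$ arcs. Hence
$G_\star\in\mathcal G(n,m,\beta,W)$. The $qb^2\ge nb/4$ arcs between wide
layers have weight one.

For $0\le i<q$, $S\subseteq V_i$, and $T\subseteq V_{i+1}$, define a potential
$x^{i,S,T}$ as follows. It equals
\begin{itemize}
\item $0$ on $V_0,\dots,V_{i-1}$, on $V_i\setminus S$, and on $T$;
\item $1$ on $S$, on $V_{i+1}\setminus T$, and on $V_{i+2},\dots,V_q$;
\item $1-t/k$ on $Z_t$, for $0\le t\le k$.
\end{itemize}
The potential drops by one on the arcs from $S$ to $T$, drops by $1/k$ on the
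arcs between narrow layers, and drops on no other arc. Therefore
\begin{equation}
   Q_{G_\star}^+(x^{i,S,T})=\Gamma+|S||T|,
   \qquad
   \Gamma:=\frac{\max\{r^2,b^2/\beta\}}{k}.
   \label{eq:witness}
\end{equation}
If $r=1$, then $\Gamma\le4b^2/n$. If $r\ge2$, then $r\le2b/\sqrt{\beta W}$,
which gives $\Gamma\le(4b^2/\beta)(4r/n)\le32b^3/\Lambda$. In either case,
\begin{equation}
   \Gamma\le\frac{4b^2}{n}+\frac{32b^3}{\Lambda}.
   \label{eq:Gamma}
\end{equation}

\subsection{From rectangle sums to individual entries}

The witnesses measure sums over rectangles. The next lemma converts this
information into a bound on the entries, using about $\eps^{-2}$ rows at a
time. For a matrix $X$, write $X(S,T):=\sum_{u\in S,\,v\in T}X_{uv}$.

\begin{lemma}[Small rectangle sums force small entries]
\label{lem:rectangles}
Suppose that $X\in\R^{b\times b}$ satisfies
$|X(S,T)|\le\eps(2\Gamma+|S||T|)$ for all sets $S$ of rows and $T$ of columns.
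Then $\sum_{u,v}|X_{uv}|\le0.9\,b^2$.
\end{lemma}

\begin{proof}
Put $s:=\min\{b,\lfloor1/(4\eps^2)\rfloor\}\ge1$, and fix a set $R$ of $s$
rows. For independent uniform signs $\sigma_u$, let
$y_v:=\sum_{u\in R}\sigma_uX_{uv}$. Since $\E y_v^4\le3(\E y_v^2)^2$,
H\"older's inequality and Cauchy--Schwarz give
\[
   \E|y_v|\ge\left(\frac13\sum_{u\in R}X_{uv}^2\right)^{1/2}
   \ge\frac1{\sqrt{3s}}\sum_{u\in R}|X_{uv}|.
\]
Dividing the rows by the sign of $\sigma_u$ and the columns by the sign of
$y_v$ writes $\sum_v|y_v|$ as a signed sum over four rectangles of total area
$sb$. Thus $\sum_v|y_v|\le\eps(8\Gamma+sb)$ for every choice of signs.
Combining the two estimates and averaging over $R$ yields
\begin{equation}
   \frac1{b^2}\sum_{u,v}|X_{uv}|
   \le\sqrt3\left(\eps\sqrt s+\frac{8\eps\Gamma}{b\sqrt s}\right).
   \label{eq:entries}
\end{equation}

We have $\eps\sqrt s\le1/2$ and $\sqrt s\ge\min\{\sqrt b,1/(3\eps)\}$. By
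\eqref{eq:Gamma}, \eqref{eq:b}, and $b\le n\le\Lambda$,
\[
   \frac{\eps\Gamma}{b\sqrt s}
   \le\frac{4\eps b}{n}
     +32\max\left\{\frac{\eps b}{\sqrt\Lambda}\sqrt{\frac b\Lambda},\
                   \frac{3\eps^2b^2}{\Lambda}\right\}
   \le2\gamma+32\gamma.
\]
The right side of \eqref{eq:entries} is therefore at most
$\sqrt3(1/2+272\gamma)<0.9$.
\end{proof}

\subsection{Proofs of the lower bounds}

We apply Lemma~\ref{lem:rectangles} first to the change of weights in a
sparsifier, and then to the difference of two digraphs with the same sketch.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $b=0$, then $M<n/\gamma$. Take an unweighted directed cycle of length
$\min\{m,n\}\ge\gamma M$, padded with isolated vertices. The indicator of a
vertex gives positive energy only to its outgoing arc, so every arc must be
retained.

Suppose that $b\ge1$, and let $H$ be a $(1\pm\eps)$-spectral sparsifier of
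$G_\star$ with weights $c$. Fix $0\le i<q$, and put $X_{uv}:=c_{uv}-1$ for
$u\in V_i$ and $v\in V_{i+1}$. The error $Q_H^+-Q_{G_\star}^+$ at $x^{i,S,T}$
exceeds the error at $x^{i,\varnothing,\varnothing}$ by exactly $X(S,T)$. By
\eqref{eq:witness},
\[
   |X(S,T)|\le\eps(\Gamma+|S||T|)+\eps\Gamma.
\]
An omitted arc has $X_{uv}=-1$. Lemma~\ref{lem:rectangles} therefore shows
that $H$ retains at least $b^2/10$ arcs from $V_i$ to $V_{i+1}$. Summing over
$i$ gives $|E(H)|\ge qb^2/10\ge nb/40\ge\gamma M/80$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Construct $G_\star$ with $n':=\lfloor n/2\rfloor$ vertices, arc bound
$n'(n'-1)$, and error parameter $8\eps\le1/2$. For $n\ge n_0$ we have $b\ge1$,
and $qb^2=\Omega(\min\{n^2,n^{3/2}\beta^{3/4}W^{1/4}/\eps\})$.

Choose a bit $\tau_{uv}$ for each of the $qb^2$ arcs between wide layers, and
put $\tau_{uv}:=0$ on the other arcs. Form the two-fold cover $G_\tau$ by
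replacing each vertex $v$ with $v^0,v^1$ and each arc $u\to v$ with the arcs
\[
   u^a\to v^{a\oplus\tau_{uv}}\qquad(a\in\{0,1\})
\]
of the same weight. Add an isolated vertex if $n$ is odd. The circulation $f$
lifts to $G_\tau$, so $G_\tau\in\mathcal G(n,n(n-1),\beta,W)$.

Given $i,S,T$, give both copies of each vertex its value in
$x^{i,\varnothing,\varnothing}$. Then raise $u^0$ to one for $u\in S$, and
lower $v^1$ to zero for $v\in T$. This potential does not depend on $\tau$,
and its energy in $G_\tau$ is $2\Gamma+\tau(S,T)$. If $G_\tau$ and $G_{\tau'}$
have the same sketch, the decoder returns the same number for both, so
\[
   |\tau(S,T)-\tau'(S,T)|\le2\eps(2\Gamma+|S||T|).
\]
Apply Lemma~\ref{lem:rectangles}, with its error parameter $8\eps$, to
$X=4(\tau-\tau')$ on each of the $q$ blocks. It shows that $\tau$ and $\tau'$
differ in at most $qb^2/4$ positions. A Hamming ball of that radius contains
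at most $2^{0.82qb^2}$ points, since the binary entropy of $1/4$ is below
$0.82$. Hence there are at least $2^{0.18qb^2}$ distinct sketches.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK}
A.~Andoni, J.~Chen, R.~Krauthgamer, B.~Qin, D.~P. Woodruff, and Q.~Zhang.
On sketching quadratic forms. In \emph{ITCS}, 2016.

\bibitem{CCPS}
R.~Cen, Y.~Cheng, D.~Panigrahi, and K.~Sun.
Sparsification of directed graphs via cut balance. In \emph{ICALP}, 2021.
arXiv:2006.01975.

\bibitem{CLL}
Y.~Cheng, M.~Li, H.~Lin, Z.-Y. Tai, D.~P. Woodruff, and J.~Zhang.
Tight lower bounds for directed cut sparsification and distributed min-cut.
arXiv:2406.13231, 2024.

\bibitem{Chu}
T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, and J.~Wang.
Graph sparsification, spectral sketches, and faster resistance computation,
via short cycle decompositions. In \emph{FOCS}, 2018.

\bibitem{Chung}
F.~R.~K. Chung.
\emph{Spectral Graph Theory}. American Mathematical Society, 1997.

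\bibitem{Cohen}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford, and
A.~Vladu.
Almost-linear-time algorithms for Markov chains and new spectral primitives
for directed graphs. In \emph{STOC}, 2017.

\bibitem{EMPS}
A.~Ene, G.~Miller, J.~Pachocki, and A.~Sidford.
Routing under balance. In \emph{STOC}, 2016. arXiv:1603.09009.

\bibitem{FKS}
J.~Fox, P.~Keevash, and B.~Sudakov.
Directed graphs without short cycles.
\emph{Combinatorics, Probability and Computing}, 19, 2010. arXiv:0809.4690.

\bibitem{HMSSY}
H.~Huang, J.~Ma, A.~Shapira, B.~Sudakov, and R.~Yuster.
Large feedback arc sets, high minimum degree subgraphs, and long cycles in
Eulerian digraphs.
\emph{Combinatorics, Probability and Computing}, 22, 2013.

\bibitem{IT}
M.~Ikeda and S.~Tanigawa.
Cut sparsifiers for balanced digraphs. In \emph{WAOA}, 2018.

\bibitem{MO}
A.~Munteanu and S.~Omlor.
Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation.
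In \emph{ICML}, 2024.

\bibitem{PSZZ}
R.~Peng, S.~Sachdeva, P.~Zhang, and Y.~Zhao.
Nested effective resistance partitions and Eulerian sparsification.
arXiv:2612.03239, 2026.

\bibitem{RR}
V.~Reis and T.~Rothvoss.
Linear size sparsifier and the geometry of the operator norm ball.
In \emph{SODA}, 2020.

\bibitem{ST}
D.~A. Spielman and S.-H. Teng.
Spectral sparsification of graphs.
\emph{SIAM Journal on Computing}, 40, 2011.

\bibitem{Tal}
M.~Talagrand.
Embedding subspaces of $L_1$ into $\ell_1^N$.
\emph{Proceedings of the American Mathematical Society}, 108, 1990.

\bibitem{Yos16}
Y.~Yoshida.
Nonlinear Laplacian for digraphs and its applications to network analysis.
In \emph{WSDM}, 2016.

\bibitem{Yos26}
Y.~Yoshida.
Beyond cut balance: Spectral sparsification of the nonlinear directed
Laplacian. arXiv:2609.08177, 2026.

\end{thebibliography}

\end{document}
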